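\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cin}{\cC_{\mathrm{in}}}
\newcommand{\Cout}{\cC_{\mathrm{out}}}
\newcommand{\CAEL}{\cC_{\mathrm{AEL}}}
\newcommand{\CTan}{\cC_{\mathrm{Tan}}}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\ddec}{\delta_{\mathrm{dec}}}
\newcommand{\Tdec}{T_{\mathrm{dec}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
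\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List Decoding Expander-Based Codes\\ by Sampling Constantly Many Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the near-linear time decoding theorems of
Srivastava and Tulsiani [FOCS 2025]. For suitable local codes and expanders, these
state the following, each with output lists of constant size:
\begin{itemize}
\item Alon--Edmonds--Luby codes of rate $\rho$ are list decodable to radius $1-\rho-\eps$.
\item They are list recoverable to the same radius.
\item Tanner codes of designed distance $\delta$ are list decodable to radius $\delta-\eps$.
\end{itemize}
Our decoder samples a constant number of vertices, guesses how the codeword behaves
on them, spreads the guess over the graph by sparse matrix-vector products, and applies
a threshold. It needs no regularity lemma, no semidefinite or linear program, and no
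covering net. The analysis uses the singular value decomposition and the inequalities of
Cauchy--Schwarz and Markov. It also asks for less expansion than the original proof and
gives smaller bounds on the list size.
\end{abstract}

\section{Introduction}\label{sec:intro}

An expander graph can turn one code of constant size into an infinite family of good
codes. Two classical examples are the Tanner codes analyzed by Sipser and
Spielman~\cite{SS96} and the codes of Alon, Edmonds and Luby~\cite{AEL95}, called AEL
codes below. Fast unique decoders for both have long been known. In \emph{list decoding},
one is given a word $g$ and must find the set $\cL(g,\beta)$ of all codewords within
fractional distance $\beta$ of it. For codes of rate $\rho$ over large alphabets, the
limiting radius is the capacity $1-\rho$.

\paragraph{Algorithms for list decoding.}
The Sum-of-Squares hierarchy gives polynomial time list decoders for both families up to
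the Johnson bound~\cite{JST23}, and for AEL codes up to capacity~\cite{JMST25}.
Srivastava and Tulsiani~\cite{ST25}, and concurrently Jeronimo and Singh~\cite{JS25},
reached the designed distance of both families in near-linear time.

Both proofs decode each vertex neighborhood to a short local list, and then choose
consistently from these lists using weak regularity~\cite{FK96}. Finding the regularity
decomposition takes substantial machinery. In~\cite{ST25} it is done with the Alon--Naor
approximation of the cut norm~\cite{AN04} and a near-linear time solver for semidefinite
programs~\cite{AK07,JST21}. The decoder then enumerates a net of intersection patterns
and realizes each by a linear program, and a rigidity lemma shows that this finds every
codeword. We keep the local lists and replace all of these later steps by random sampling.

\subsection{Our results}

Throughout, $G=(L,R,E)$ is an $(n,d,\lambda)$-expander: a $d$-regular bipartite graph
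with $n$ vertices on each side, whose biadjacency matrix has second singular value at
most $\lambda d$. Codewords are labelings of $E$ by an alphabet $\Sigma$.

\subsubsection{Alon--Edmonds--Luby (AEL) codes}

In an AEL codeword, each left vertex sees a word of an inner code
$\Cin\subseteq\Sigma^d$, and these $n$ words together form a word of an outer code
$\Cout$. Errors are counted on the right vertices.

\paragraph{List decoding.}
Our main result is the following form of \cite[Theorem~1.1]{ST25}.

\begin{theorem}[The case $k=1$ of Theorem~\ref{thm:ael}]\label{thm:main}
Let $\Cin$ have distance at least $\din$ and lists of size at most $K$ at radius
$\din-\eps$. Let $\Cout$ be uniquely decodable from a fraction $\ddec$ of errors in time
$\Tdec$, and let $\lambda\le\eps^2\ddec/(1000K)$. Then, for some
$\Gamma=\exp(O(K/(\eps^2\ddec)))$, every list of $\CAEL$ at radius $\din-2\eps$ has size
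at most $\Gamma$ and can be found in randomized time
$\Ot(n|\Sigma|^d)+\Gamma\cdot(\Tdec+nd)$.
\end{theorem}

The original theorem makes the stronger assumption $\lambda\le(\eps\ddec/(200K))^2$ and
has the larger bound $\Gamma=\exp(O(K^5/(\eps^3\ddec^3)))$. The term $nd$ is the cost of
writing down and testing one candidate codeword. The algorithm of~\cite{ST25} incurs it
too, and it is absorbed into $\Tdec$ there.

\paragraph{List recovery.}
Here the input offers $k$ possible symbols for each coordinate.

\begin{theorem}[Informal version of Theorem~\ref{thm:ael}]
Theorem~\ref{thm:main} holds for list recovery if $K$ bounds the list size of $\Cin$ for
list recovery and $\lambda\le\eps^2\ddec/(1000Kk^2)$. The exponent of $\Gamma$ grows by a
factor $O(k^2\log(k+1))$.
\end{theorem}

This implies \cite[Theorem~1.3]{ST25}, which assumes $\lambda\le(\eps\ddec/(250kK))^2$
and has a larger list size bound.

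\subsubsection{Tanner codes}

In a Tanner codeword, the vertices on both sides see words of a base code. Errors are
counted on the edges.

\begin{theorem}[Informal version of Theorem~\ref{thm:tanner}]
Let the base code have distance $\delta_0$ and lists of size at most $K$ at radius
$\beta_0$, and let $\lambda\le\eps^3/(16000K^3)$. Then $\CTan$ can be list decoded to
radius $\delta_0\beta_0-\eps$ in randomized time $\Ot(n)$, with lists of size
$\exp(O(K^3\log(K+1)/\eps^3))$.
\end{theorem}

This implies \cite[Theorem~1.5]{ST25}, where $\lambda=O(\eps^4/K^4)$ and the list size
is $\exp(O(K^9/\eps^3))$.

\subsection{Technical overview}

\paragraph{Scores for local lists.}
Let $h$ be an AEL codeword within distance $\din-2\eps$ of $g$, and let $B\subseteq R$ be
the set where they agree. At a left vertex $\ell$, give each inner codeword a
\emph{score}: the fraction of edges at $\ell$ that go to $B$ and on which this codeword
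agrees with $g$. At most vertices the true local view $h_\ell$ scores at least
$1-\din+\eps$, by expansion. Every other inner codeword scores at most $1-\din$, by
distance. So it is enough to estimate most scores to within $\eps/2$. The scores of the
$i$-th entries of the local lists form a vector $M\one_B$, where $M$ is the normalized
biadjacency matrix of a known subgraph of $G$. Only $B$ is unknown.

\paragraph{Sampling.}
If $G$ were complete, we could sample $s$ right vertices, try all $2^s$ guesses for which
of them lie in $B$, and add up the corresponding columns of $M$ with weight $n/s$. For
the correct guess, the mean squared error per vertex is at most $\|M\|_F^2/s\le1/s$. In a
sparse graph this fails, since $\|M\|_F^2$ can be as large as $n/d$.

\paragraph{Dense models.}
In an expander, however, all but a constant amount of $\|M\|_F^2$ comes from small
singular values, and these hardly affect $M\one_B$. A polynomial of degree $O(s\log n)$
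suppresses them. The resulting matrix $Q$ is close to $M$ and has $\|Q\|_F\le2$, and each
of its columns can be computed in near-linear time. We sample columns of $Q$ instead.

\subsection{Related work}

The local lists, the agreement graphs and the final appeal to a unique decoder are taken
from~\cite{ST25}. The edge count that bounds the score of a wrong list entry appears
inside their rigidity lemma. Regularity has remained the tool for decoding these codes
in later work~\cite{FRW26,GJS26}. Spectral methods for choosing from local lists go back
to Guruswami and Indyk~\cite{GI03}, who treated codes of very low rate.

Guessing a solution on a small sample is the method of Arora, Karger and
Karpinski~\cite{AKK95} for dense instances. Gopalan, Guruswami and
Raghavendra~\cite{GGR09} used it to list decode tensor codes, which are Tanner codes on
the complete bipartite graph. Our variance computation is Maurey's empirical
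method~\cite{Pis81}.

The closest result to Lemma~\ref{lem:spectral} is due to Anderson, Hopkins, Rajaraman and
Steurer~\cite{AHRS25}. Building on~\cite{BRS11,BHSV25}, they bound the \emph{number} of
large eigenvalues of signed and label-extended graphs, and combine this with subspace
enumeration and semidefinite programming to approximate constraint satisfaction
problems. We use the tensor squaring idea of Barak, Raghavendra and
Steurer~\cite{BRS11} behind these works, with weights chosen to bound the \emph{sum of
squares} of the large singular values by an absolute constant. Such sums were studied by
Oveis Gharan and Trevisan~\cite{OGT15}. The polynomial in Lemma~\ref{lem:model} is a
standard amplification polynomial (see, e.g.,~\cite{BNRW07}), and polynomial filters have
been combined with vertex sampling in graph signal processing~\cite{PTGV15}. Our Tanner
decoder ends with Z\'emor's algorithm~\cite{Zem01}, with erasures in the first round as
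in~\cite{SR03,ST25}. We prove each of these ingredients in the form that we use.

\section{Preliminaries}\label{sec:prelims}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the
Frobenius norm. We assume $n,|\Sigma|\ge2$ and $\eps,\ddec\in(0,1]$. Running times are
for a word RAM, and $\Ot(t)$ means $t\cdot\poly(\log t)$. To \emph{find} a list in
randomized time means to output a subset of it that is the entire list with probability
at least $0.99$. Repetition reduces the failure probability exponentially.

\subsection{Codes and distances}

Let $\Delta$ denote fractional Hamming distance. Given a code and a set $\cL_i$ of
symbols for each coordinate $i$, the \emph{list at radius $\beta$} consists of the
codewords $c$ with $\Pr_i[c_i\notin\cL_i]\le\beta$. The code is
\emph{$(\beta,k,K)$-list recoverable} if this list has size at most $K$ whenever all
$|\cL_i|\le k$. List decoding is the case $k=1$.

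Fix an order on the edges at every vertex of $G$. For $h\in\Sigma^E$ and a vertex $v$,
let $h_v\in\Sigma^d$ be the restriction of $h$ to the edges at $v$. We identify the
alphabet of $\Cout$ with $\Cin$, so that $\Cout\subseteq\Cin^L$. For base codes
$\cC_1,\cC_2\subseteq\Sigma^d$, the two constructions are
\begin{align*}
\CAEL&=\{h\in\Sigma^E : (h_\ell)_{\ell\in L}\in\Cout\},\\
\CTan&=\{h\in\Sigma^E : h_\ell\in\cC_1\text{ for all }\ell\in L,\
        h_r\in\cC_2\text{ for all }r\in R\}.
\end{align*}
A word of $\CAEL$ is read as $(h_r)_{r\in R}$, with $n$ coordinates over $\Sigma^d$. A
word of $\CTan$ has $nd$ coordinates over $\Sigma$. On every input, the unique decoder
for $\Cout$ returns a codeword or reports failure within time $\Tdec$.

\subsection{Expander graphs}

The \emph{matrix} of a subgraph of $G$ is its $L\times R$ biadjacency matrix divided by
$d$. Let $A$ be the matrix of $G$ itself, and let $J$ be the all-ones matrix. Then
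$\|A\|=1$ and $\|A-J/n\|\le\lambda$. The matrix $M$ of any subgraph satisfies
$0\le M\le A$ entrywise, so $\|M\|\le1$.

\begin{lemma}[Expander mixing]\label{lem:mixing}
\leavevmode
\begin{enumerate}
\item[(a)] For vectors $(X_\ell)_{\ell\in L}$ and $(Y_r)_{r\in R}$ of a common dimension,
\[
\sum_{\ell,r}A_{\ell r}\ip{X_\ell}{Y_r}\le\frac1n\sum_{\ell,r}\ip{X_\ell}{Y_r}
+\lambda\Big(\sum_\ell\|X_\ell\|^2\Big)^{1/2}\Big(\sum_r\|Y_r\|^2\Big)^{1/2}.
\]
\item[(b)] If the entries of $x\in\R^R$ have mean $\mu$ and $\theta>0$, then at most
$\lambda^2\|x\|^2/\theta^2$ entries of $Ax$ differ from $\mu$ by $\theta$ or more. The
same holds for $A^\T x$ when $x\in\R^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\|A-J/n\|\le\lambda$ in each coordinate and sum with Cauchy--Schwarz. For
(b), use $\|Ax-\mu\one\|=\|(A-J/n)x\|\le\lambda\|x\|$.
\end{proof}

\section{A Sampling Lemma for Subgraphs of Expanders}\label{sec:sampling}

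In this section $M$ is the matrix of an arbitrary subgraph of $G$.

\begin{lemma}[Large singular values]\label{lem:spectral}
The squared singular values of $M$ that exceed $3\lambda$ have sum at most $3$.
\end{lemma}

\begin{proof}
Suppose there are $m\ge1$ of them, with sum $S$. Then $\lambda m<S/3$. Let the columns of
$V\in\R^{R\times m}$ be corresponding orthonormal right singular vectors. Denote the rows
of $V$ by $v_r$, and the rows of $MV$ by $w_\ell=\sum_rM_{\ell r}v_r$. Then
\[
\sum_r\|v_r\|^2=m,\qquad \sum_\ell\|w_\ell\|^2=S,\qquad
\sum_r\ip{w}{v_r}^2=\|w\|^2\quad\text{for all }w\in\R^m.
\]
Define
\[
a_\ell=\|w_\ell\|,\qquad b_r=\max\big(\|v_r\|,\sqrt{m/n}\big),\qquad
X_\ell=\frac{w_\ell\otimes w_\ell}{a_\ell},\qquad Y_r=\frac{v_r\otimes v_r}{b_r},
\]
with $X_\ell=0$ if $a_\ell=0$. Thus $\ip{w_\ell}{v_r}^2=a_\ell b_r\ip{X_\ell}{Y_r}$.
Since $S=\sum_{\ell,r}M_{\ell r}\ip{w_\ell}{v_r}$ and $0\le M\le A$, Cauchy--Schwarz gives
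\begin{equation}\label{eq:cs}
S^2\le\Big(\sum_{\ell,r}A_{\ell r}\,|\ip{w_\ell}{v_r}|\Big)^2
\le\Big(\sum_{\ell,r}A_{\ell r}\,a_\ell b_r\Big)
   \Big(\sum_{\ell,r}A_{\ell r}\ip{X_\ell}{Y_r}\Big).
\end{equation}
The first factor is at most $\|a\|\|b\|\le\sqrt{2Sm}$. For the second, the bounds
$b_r\ge\sqrt{m/n}$ and $\sum_r\ip{w_\ell}{v_r}^2=a_\ell^2$ give
\[
\frac1n\sum_{\ell,r}\ip{X_\ell}{Y_r}\le\frac1n\sqrt{\frac nm}\,\sum_\ell a_\ell
\le\sqrt{\frac Sm}.
\]
Also $\|X_\ell\|=\|w_\ell\|$ and $\|Y_r\|\le\|v_r\|$. By Lemma~\ref{lem:mixing}(a), the
second factor is therefore at most $\sqrt{S/m}+\lambda\sqrt{Sm}$. Dividing~\eqref{eq:cs}
by $S$ yields $S\le\sqrt2\,(1+\lambda m)\le\frac32(1+S/3)$, and so $S\le3$.
\end{proof}

Next we remove the small singular values, without computing any singular vectors. We
write $Q^{(r)}$ for column $r$ of a matrix $Q$.

\begin{lemma}[Dense model]\label{lem:model}
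Let $s\ge1$ be an integer with $\lambda\le1/(20s)$. There is a matrix
$Q\in\R^{L\times R}$ with
\[
\|M-Q\|^2\le1/s\qquad\text{and}\qquad\|Q\|_F^2\le4,
\]
any column of which can be computed exactly in time $nd\cdot\poly(s,\log(nd))$.
\end{lemma}

\begin{proof}
Put $q=\lceil\log_2n\rceil$ and $t=sq$. Consider a coin that shows heads with probability
$y$, and let
\[
p(y)=\sum_{j\ge q}\binom tj y^j(1-y)^{t-j}
\]
be the probability of at least $q$ heads in $t$ tosses. For $y>0$, the $q$-th head takes
$q/y$ tosses in expectation. Markov's inequality then gives $y(1-p(y))\le q/t=1/s$ on
$[0,1]$. For $0\le y\le3\lambda$, a union bound gives
$p(y)\le\binom tq y^q\le(3sy)^q\le2^{-q}\le1/n$.

Let $Q=M\,p(M^\T M)$. This replaces each $\sigma\in[0,1]$ in the singular value
decomposition of $M$ by $\sigma p(\sigma^2)$. Hence, using Lemma~\ref{lem:spectral},
\[
\|M-Q\|^2=\max_\sigma\,\sigma^2(1-p(\sigma^2))^2\le\frac1s,\qquad
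\|Q\|_F^2=\sum_\sigma\sigma^2p(\sigma^2)^2\le3+n\cdot\frac1{n^2}\le4.
\]
Horner's rule computes a column of $Q$ with $2t+1$ multiplications of a vector by $M$ or
$M^\T$, each taking $O(nd)$ arithmetic operations. The coefficients of $p$ are integers
of absolute value at most $3^t$. So after clearing the denominator $d^{2t+1}$, all
numbers involved are integers of $O(t\log(2d))$ bits, or $O(s\log(2d))$ machine words.
\end{proof}

\begin{corollary}[Sampling]\label{cor:sampling}
Let $s$ and $Q$ be as in Lemma~\ref{lem:model}, and let $r_1,\dots,r_s\in R$ be
independent and uniform. For every $x\in\{0,1\}^R$,
\[
\Ex\,\Big\|\frac ns\sum_{u=1}^s x(r_u)\,Q^{(r_u)}-Mx\Big\|^2\le\frac{5n}s.
\]
\end{corollary}

\begin{proof}
The vectors $n\,x(r_u)Q^{(r_u)}$ are independent. Each has mean $Qx$ and expected squared
norm at most $n\|Q\|_F^2\le4n$. The left side is the variance of their average plus its
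squared bias, so it is at most $4n/s+\|(Q-M)x\|^2\le5n/s$.
\end{proof}

\section{Algorithms for AEL Codes}\label{sec:ael}

\subsection{Picking from local lists via sampling}\label{sec:picking}

One procedure serves all three decoding problems. Let $\cC\subseteq\Sigma^d$ have
distance at least $\delta$. The input consists of ordered lists without repetitions,
\[
\cL_\ell\subseteq\cC\text{ with }|\cL_\ell|\le K\quad(\ell\in L),\qquad
\cL_r\subseteq\Sigma^d\text{ with }|\cL_r|\le k\quad(r\in R).
\]
For $i\in[K]$ and $j\in[k]$, the \emph{agreement graph} $H_{ij}$ contains those edges
$e=(\ell,r)$ of $G$ for which the entries $\cL_\ell[i]$ and $\cL_r[j]$ exist and put the
same symbol on $e$. Let $M_{ij}$ be its matrix. Given $\eps,\alpha\in(0,1]$, we define
$s$ and restrict $\lambda$ by
\begin{equation}\label{eq:params}
s=\Big\lceil\frac{42Kk^2}{\eps^2\alpha}\Big\rceil,\qquad
\lambda\le\frac{\eps^2\alpha}{1000Kk^2}.
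\end{equation}
Then $\lambda\le1/(20s)$, so Lemma~\ref{lem:model} provides a matrix $Q_{ij}$ for each
$M_{ij}$.

\begin{algo}[Picking from local lists]\label{alg:pick}
\leavevmode
\begin{enumerate}
\item Sample $r_1,\dots,r_s\in R$ independently and uniformly. Compute $Q_{ij}^{(r_u)}$
for all $i,j,u$.
\item For every guess $\tau\in\{0,1,\dots,k\}^s$, form the vectors
\[
\widehat f_i=\frac ns\sum_{u\,:\,\tau_u\ne0}Q_{i,\tau_u}^{(r_u)}\qquad(i\in[K]),
\]
and output the following candidate $h'\in(\cC\cup\{\bot\})^L$. Set $h'_\ell=\cL_\ell[i]$
for the first $i\le|\cL_\ell|$ with $\widehat f_i(\ell)\ge1-\delta+\eps/2$, and set
$h'_\ell=\bot$ if there is no such $i$.
\end{enumerate}
\end{algo}

Since $K,k\le s$, the first step takes time $nd\cdot\poly(s,\log(nd))$. This is at most
$\Ot(nd)+nd\cdot\poly(s)$, by the inequality $xy\le x^2+y^2$. Each guess takes $O(nKs)$
additions and comparisons of integers of $O(s\log(2d))$ words, and hence time
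$nd\cdot\poly(s)$.

\begin{lemma}[Picking]\label{lem:pick}
Assume~\eqref{eq:params}. Let $h\in\Sigma^E$ satisfy $h_\ell\in\cC$ for all $\ell\in L$,
and suppose that $B=\{r\in R:h_r\in\cL_r\}$ has size at least $(1-\delta+2\eps)n$. With
probability at least $1/2$, Algorithm~\ref{alg:pick} outputs a candidate $h'$ for which
all but at most $\alpha n$ vertices $\ell\in L$ satisfy both of the following.
\begin{enumerate}
\item[(i)] At least $(1-\delta+\eps)d$ of the edges at $\ell$ go to $B$.
\item[(ii)] If $h_\ell\in\cL_\ell$ then $h'_\ell=h_\ell$, and otherwise $h'_\ell=\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $B$ into the sets $B_j=\{r:h_r=\cL_r[j]\}$, and define the scores
$f_i=\sum_jM_{ij}\one_{B_j}$. For $i\le|\cL_\ell|$, the definition of $H_{ij}$ gives
\[
f_i(\ell)=\frac1d\,\big|\{e=(\ell,r)\in E : r\in B\text{ and }(\cL_\ell[i])_e=h_e\}\big|.
\]
If $\cL_\ell[i]\ne h_\ell$, then $f_i(\ell)\le1-\delta$ by the distance of $\cC$. If
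$\cL_\ell[i]=h_\ell$ and (i) holds, then $f_i(\ell)\ge1-\delta+\eps$.

Consider the correct guess, in which $\tau_u=j$ if $r_u\in B_j$ and $\tau_u=0$ if
$r_u\notin B$. Call $\ell$ \emph{bad} if it violates (i) or if
$|\widehat f_i(\ell)-f_i(\ell)|\ge\eps/2$ for some $i$. By the previous paragraph, every
vertex that is not bad satisfies (i) and (ii).

For this guess, $\widehat f_i$ is the sum over $j\in[k]$ of the estimates of
$M_{ij}\one_{B_j}$ in Corollary~\ref{cor:sampling}. By Cauchy--Schwarz,
$\Ex\|\widehat f_i-f_i\|^2\le5k^2n/s$. By Lemma~\ref{lem:mixing}(b) applied to $\one_B$,
at most $\lambda^2n/\eps^2\le n/(\eps^2s)$ vertices violate (i). The expected number of
bad vertices is therefore at most
\[
\frac n{\eps^2s}+K\cdot\frac4{\eps^2}\cdot\frac{5k^2n}s
\le\frac{21Kk^2}{\eps^2s}\,n\le\frac{\alpha n}2,
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{The list decoding and list recovery algorithm}

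\begin{theorem}\label{thm:ael}
Let $\Cin\subseteq\Sigma^d$ have distance at least $\din$ and be
$(\din-\eps,k,K)$-list recoverable. Let $\Cout$ be uniquely decodable from a fraction
$\ddec$ of errors in time $\Tdec$, and let $\lambda\le\eps^2\ddec/(1000Kk^2)$. Then, for
some
\[
\Gamma=\exp\Big(O\Big(\frac{Kk^2\log(k+1)}{\eps^2\ddec}\Big)\Big),
\]
the code $\CAEL$ is $(\din-2\eps,k,\Gamma)$-list recoverable, and the list can be found
in randomized time $\Ot(n|\Sigma|^d)+\Gamma\cdot(\Tdec+nd)$.
\end{theorem}

\begin{proof}
Let $(\cL_r)_{r\in R}$ be the input, and let $\cL$ be the list at radius $\din-2\eps$.
For an edge $e=(\ell,r)$, put $\cL_e=\{z_e:z\in\cL_r\}$. By brute force, compute the
local lists
\[
\cL_\ell=\{c\in\Cin : c_e\in\cL_e\text{ for at least }(1-\din+\eps)d
\text{ edges $e$ at }\ell\}.
\]
This takes time $O(ndk)+\Ot(n|\Sigma|^d)$, and $|\cL_\ell|\le K$ by assumption.

In one \emph{trial}, run Algorithm~\ref{alg:pick} with $\cC=\Cin$, $\delta=\din$ and
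$\alpha=\ddec$. In each candidate, replace every $\bot$ by an arbitrary inner codeword.
Apply the outer decoder, and keep the result if it lies in $\cL$.

Every $h\in\cL$ satisfies the hypotheses of Lemma~\ref{lem:pick}. Every edge $e$ into $B$
has $h_e\in\cL_e$, so (i) implies $h_\ell\in\cL_\ell$, and then (ii) gives
$h'_\ell=h_\ell$. Thus, with probability at least $1/2$, some candidate differs from $h$
on at most $\ddec n$ left vertices, and the trial finds $h$.

A trial finds at most $(k+1)^s$ codewords, and at least $|\cL|/2$ in expectation. Hence
$|\cL|\le2(k+1)^s$. By a union bound, $\lceil\log_2(200(k+1)^s)\rceil=\poly(s)$
independent trials find all of $\cL$ with probability at least $0.99$. By the estimates
after Algorithm~\ref{alg:pick}, the trials and the removal of duplicates together take
time $\Ot(nd)+(k+1)^{O(s)}(\Tdec+nd)$.
\end{proof}

\begin{remark}[A deterministic decoder]
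Corollary~\ref{cor:sampling} remains true if the sample consists of the $d$ neighbors of
a uniformly random left vertex, with weight $n/d$ in place of $n/s$. Indeed, let $Z$ be
the matrix with rows $n\,x(r)Q^{(r)}$. The estimate is then a random row of $AZ$. It has
mean $Qx$ and variance $\frac1n\|(A-J/n)Z\|_F^2\le4\lambda^2n\le4n/s$. Trying all $n$
neighborhoods, with $(k+1)^d$ guesses for each, therefore finds the whole list. When all
parameters but $n$ are constant, this takes deterministic time $\Ot(n^2)+O(n\Tdec)$. The
deterministic regularity decomposition in~\cite{ST25} takes time $O(n^{3.5})$.
\end{remark}

\subsection{Instantiating AEL codes}

The explicit capacity-achieving codes of \cite[Corollaries~1.2 and~1.4]{ST25} come from
substituting known inner codes, outer codes and expanders into their decoding theorems.
Our hypotheses are weaker, so the same choices apply. For list decoding at rate $\rho$,
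their inner code has rate $\rho+\eps/4$, distance $\din=1-\rho-\eps/2$ and
$K=O(1/\eps)$. Their outer code has rate $1-\eps/4$ and a linear time decoder with
$\ddec=\Omega(\eps^3)$. Theorem~\ref{thm:main}, with $\eps/4$ in place of $\eps$, then
decodes to radius $1-\rho-\eps$ in time $\Ot_\eps(n)$. It bounds the list size by
$\exp(O(\eps^{-6}))$, where the bound in~\cite{ST25} is $\exp(O(\eps^{-17}))$.

\section{Algorithms for Tanner Codes}\label{sec:tanner}

A Tanner codeword close to the received word may be absent from a constant fraction of
the local lists. Lemma~\ref{lem:pick} marks nearly all such left vertices with $\bot$,
and we treat them as erasures.

\begin{theorem}\label{thm:tanner}
For $i=1,2$, let $\cC_i\subseteq\Sigma^d$ have distance at least $\delta_i$ and lists of
size at most $K_i$ at radius $\beta_i\in(0,1]$. Let
$0<\eps\le\beta=\min(\delta_1\beta_2,\beta_1\delta_2)$ and
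$\lambda\le\eps^3/(16000K_1K_2^2)$. Then, for some
$\Gamma=\exp(O(K_1K_2^2\log(K_2+1)/\eps^3))$, every list $\cL(g,\beta-\eps)$ of $\CTan$
has size at most $\Gamma$ and can be found in randomized time
$\Gamma\cdot\Ot(n|\Sigma|^d)$.
\end{theorem}

\begin{proof}
By brute force, compute the list $\cL_\ell$ of $\cC_1$ at radius $\beta_1$ around each
$g_\ell$, and the list $\cL_r$ of $\cC_2$ at radius $\beta_2$ around each $g_r$. Fix
$h\in\cL(g,\beta-\eps)$. If $h_r\notin\cL_r$, then $\Delta(g_r,h_r)>\beta_2$. The
fraction of such $r$ is thus at most $(\beta-\eps)/\beta_2\le\delta_1-\eps$. In the same
way, $h_\ell\notin\cL_\ell$ for at most a fraction $\delta_2-\eps$ of the left vertices.

Run Algorithm~\ref{alg:pick} with $(\cC_1,\delta_1,K_1,K_2,\eps/2,\eps/4)$ in place of
$(\cC,\delta,K,k,\eps,\alpha)$. Condition~\eqref{eq:params} is exactly our assumption on
$\lambda$. By Lemma~\ref{lem:pick}, with probability at least $1/2$ there is a candidate
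$h'$ for which
\[
P=\{\ell:h'_\ell=h_\ell\}\quad\text{and}\quad
F=\{\ell:h'_\ell\notin\{h_\ell,\bot\}\}
\]
satisfy $|P|\ge(1-\delta_2+3\eps/4)n$ and $|F|\le\eps n/4$. We apply the next two steps
to every candidate, and show that they turn this one into $h$.

\emph{Filling the erasures.} Each $r\in R$ chooses a word of $\cC_2$ that agrees with
$h'$ on the most edges at $r$, ignoring edges from vertices marked $\bot$. The word $h_r$
agrees on all edges from $P$. Any other word agrees on at most $(1-\delta_2)d$ edges from
$P$, and otherwise only on edges from $F$. So $r$ chooses $h_r$ whenever
$(A^\T x)(r)>1-\delta_2$, where $x=\one_P-\one_F$. The mean of $x$ is at least
$1-\delta_2+\eps/2$. By Lemma~\ref{lem:mixing}(b), at most $4\lambda^2n/\eps^2\le\eps n/4$
right vertices choose wrongly.

\emph{Correcting the errors.} The two sides now take turns, starting with $L$. In each
round, every vertex on one side chooses a word of its base code nearest to the edge
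labels just chosen by the other side. Let $W$ be the set of vertices that chose wrongly
in the previous round, and suppose $|W|\le\eps n/4$. Since $\delta_1,\delta_2\ge\eps$, a
vertex can now choose wrongly only if at least a fraction $\eps/2$ of its edges go to
$W$. By Lemma~\ref{lem:mixing}(b) with $x=\one_W$ and $\theta=\eps/4$, there are at most
$16\lambda^2|W|/\eps^2\le|W|/2$ such vertices. After $\lceil\log_2n\rceil$ rounds the
labeling is $h$.

We keep each resulting labeling that lies in $\cL(g,\beta-\eps)$. The two steps and this
test take time $\Ot(n|\Sigma|^d)$ per candidate. A trial has $(K_2+1)^s$ candidates,
where $s=O(K_1K_2^2/\eps^3)$, and it finds each list element with probability at least
$1/2$. As in the proof of Theorem~\ref{thm:ael}, the list has size at most
$2(K_2+1)^s$, and $\poly(s)$ trials find all of it with probability at least $0.99$.
\end{proof}

\end{document}
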